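# Sparse estimation in Gaussian sequence model with diagonally dominant precision

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax risk for estimating an $s$-sparse mean from one draw of $N(\theta,\Sigma)$ for every $\Sigma$ with diagonally dominant inverse, up to universal constant factors in the risk and in the sparsity. The class includes equicorrelation, nested random effects, first-order autoregressions, and the Gaussian free field on any weighted graph. No condition number enters. The rate is the sum of two terms: the risk of an oracle who knows the support, and a selection term computed from the eigenvalues and leverage scores of $\Sigma$. A convex program attains it. We also show that an unknown support costs at most a factor $\log(ep/s)$ over the oracle risk at sparsity $(2+\epsilon)s$. This fails for $\epsilon=0$, and it fails polynomially without diagonal dominance. For stationary noise the rate is a function of the spectrum alone. It is $s\log p$ for the planar free field.

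## 1 Introduction

Consider the observation
$$X=\theta+\eta,\qquad \eta\sim N(0,\Sigma),\tag{1}$$
where $\theta\in\mathbb R^p$ is sparse and $\Sigma$ is known and positive definite. We study the minimax risk
$$\mathcal R(s)=\inf_{\hat\theta}\sup_{\|\theta\|_0\le s}E_\theta\|\hat\theta-\theta\|^2 .$$
For $\Sigma=I_p$ it is of order $s\log(ep/s)$, and the same holds for any well-conditioned correlation matrix. Under strong dependence much less is known. The coordinates off the support then carry information about the noise on the support, but the statistician does not know which coordinates these are.

Except where stated otherwise, we assume that the precision matrix $\Omega=\Sigma^{-1}$ is *diagonally dominant*:
$$\Omega_{xx}\ge\sum_{y\ne x}|\Omega_{xy}|\qquad\text{for all }x\in[p].\tag{2}$$
Equivalently, when any one noise coordinate is regressed on the others, the coefficients have $\ell_1$ norm at most one. The signs, the graph, the variances and the condition number are unrestricted.

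Condition (2) covers several standard models:

- the conditional autoregressions of spatial statistics whose precision is a weighted graph Laplacian plus a nonnegative diagonal [2];
- stationary first-order autoregressions with any coefficient in $(-1,1)$;
- independent noise plus nested random effects, with arbitrary group sizes and variances, since such covariances are strictly ultrametric [18].

Model (1) is also equivalent to sparse regression with Gram matrix $\Omega$. Sparse vertex effects measured through noisy differences along the edges of a network are therefore covered as well.

### 1.1 Related work

Johnstone and Silverman [11] studied coordinatewise thresholding under correlated noise. They compare it with an oracle who keeps or kills each observation, a benchmark which depends only on the diagonal of $\Sigma$.

The closest work is that of Kotekal and Gao [13]. They found the sharp rate for $\Sigma=(1-\gamma)I_p+\gamma\mathbf 1\mathbf 1^\intercal$, including a phase transition at $p-2s\asymp\sqrt p$. Their method splits off the single factor and estimates it robustly. They left open the model with a growing number of random effects, and they asked about more general correlation structures. Related results for testing and functional estimation are in [6, 9, 20].

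In sparse regression, the Lasso and Slope are rate optimal under restricted eigenvalue conditions [1], and Candès and Davenport [3] give a lower bound for every design. These upper and lower bounds separate when the restricted condition number is large. Preconditioning and spectral transformations help for some ill-conditioned designs [4, 12]. Lin, Mirrokni and Woodruff [16] prove conditional hardness of sparse least squares already for Laplacian Gram matrices. Our estimator does not solve that problem.

Several of our tools come from other areas.

- We use the Littlewood–Paley theory of symmetric Markov operators [21], and the truncation argument which turns a Faber–Krahn inequality into a Nash inequality [8].
- Lemma 2 starts from Hopf's maximal ergodic inequality [10], which we derive from an obstacle problem. Obstacle decompositions of this kind were recently applied to Riesz transforms in [5, 19].
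- Proposition 3 is a multiscale relative of the constructions of disjointly supported test functions behind the higher-order Cheeger inequalities [15, 17].

### 1.2 A preview: the planar free field

Let $\Omega=L+p^{-1}I_p$, where $L$ is the Laplacian of the two-dimensional discrete torus with $p$ sites. Let $s$ be at most a small multiple of $p$.

A pyramid supported on a square of area $s$ has $u^\intercal\Omega u\asymp1$ and $\|u\|^2\asymp s$. The smallest sparse eigenvalue of $\Omega$ is thus $O(1/s)$, and the usual regression bound is no better than $s^2\log(ep/s)$. An oracle who knows the support has worst-case risk of order $s\log(es)$. Multiplying by the usual price of selection suggests $s\log(es)\log(ep/s)$.

The correct rate is $s\log(ep)$, so the two logarithms add. The reason is that the noise at a site is a sum of contributions from many spatial scales. The oracle pays for all of them, whereas the price of selection is governed by the largest one. This turns out to be the case for every matrix satisfying (2).

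### 1.3 Main contribution

For $S\subset[p]$ let $G_S=(\Omega_S)^{-1}$, where $\Omega_S$ is the principal submatrix. This is the covariance of $\eta_S$ given $\eta_{S^c}$. For an integer $k\ge1$, the *oracle risk* is
$$T(k)=\max_{|S|\le k}\operatorname{tr}G_S .$$

Write $\Sigma=\sum_i\lambda_i\varphi_i\varphi_i^\intercal$ with $\lambda_1\ge\dots\ge\lambda_p$. Define
$$N_x(\lambda)=\sum_{i:\lambda_i\ge\lambda}\varphi_i(x)^2,\qquad v_x(k)=\max\{\lambda N_x(\lambda):N_x(\lambda)\ge1/k\}.$$
Thus $N_x(\lambda)$ is the leverage of coordinate $x$ in the principal components of variance at least $\lambda$. Let $v_{(1)}\ge v_{(2)}\ge\cdots$ be the ordered values of the $v_x(k)$, padded with zeros. The *selection term* is
$$V(k)=\max_{n\ge k}\ \frac kn\log\Big(\frac{en}k\Big)\sum_{i\le n}v_{(i)} .$$
Put $\Psi(k)=T(k)+V(k)$. Both terms are nondecreasing in $k$.

**Theorem 1.** *There are universal constants $c,C>0$ such that, for every $\Sigma$ satisfying (2) and every $1\le s\le p$,*
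$$c\,\Psi(\lceil s/256\rceil)\le\mathcal R(s)\le C\,\Psi(Cs).$$
*The upper bound is attained by a convex program of polynomial size.*

The next result compares $\mathcal R$ with the oracle risk alone, and it locates the relevant sparsity level precisely.

**Theorem 2.** *There are universal constants $c,C>0$ such that, for every $\Sigma$ satisfying (2), every $1\le s\le p$ and every $\epsilon\in(0,1]$,*
$$c\,T(2s)\le\mathcal R(s)\le(2/\epsilon)^C\log(ep/s)\,T(\lfloor(2+\epsilon)s\rfloor).$$

Call $\Sigma$ *homogeneous* if each of its spectral projections has constant diagonal. This holds whenever $\Sigma$ is invariant under a transitive group of permutations, and in particular for stationary noise on a torus. For $k\le p$ define
$$\Phi(k)=\frac kp\Big(\sum_{i\ge p/k}\lambda_i+\log\Big(\frac{ep}k\Big)\max_{i\ge p/k}i\lambda_i\Big),$$
and set $\Phi(k)=\Phi(p)$ for $k>p$.

**Corollary 1.** *If $\Sigma$ is homogeneous and satisfies (2), then $\Phi(\lceil s/256\rceil)\lesssim\mathcal R(s)\lesssim\Phi(Cs)$ for a universal $C$.*

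In words, sparsity allows the statistician to remove about $p/s$ leading principal components from the noise, and no more.

**Remark 1 (The factor in the sparsity).** Theorem 1 gives $\mathcal R(s)\asymp\Psi(s)$ wherever $\Psi$ changes by a bounded factor between $s/256$ and $Cs$. It does not resolve the risk close to a jump of $\Psi$. Jumps are rare, because $\Psi$ is monotone and $\lambda_p\le\Psi\le2p\lambda_1$. If $\lambda_1/\lambda_p\le p^a$, Markov's inequality shows that $\mathcal R(s)\asymp\Psi(s)$ for all but a fraction $\delta$ of the dyadic levels $s$, with constants depending only on $a$ and $\delta$.

**Remark 2 (Comparable covariances).** Adding independent noise shows that $\mathcal R$ is monotone in $\Sigma$. The bounds therefore apply, up to a factor $K$, to every covariance between $\Sigma/K$ and $K\Sigma$ in the semidefinite order.

### 1.4 Notation

The symbols $\lesssim,\gtrsim,\asymp$ hide universal constants, which we have not optimized. Coordinates are denoted by $x,y,z$, and dyadic scales by $j\in\mathbb Z$. The vector $e_x$ is a standard basis vector, $|u|$ is the entrywise absolute value, and $\|\cdot\|$ is the Euclidean or operator norm. Soft thresholding at level $\tau$ is denoted by $\mathsf S_\tau$.

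The *energy* of $u$ is $\mathcal E(u)=u^\intercal\Omega u$. By (2),
$$\mathcal E(u)=\sum_{x<y}|\Omega_{xy}|\,\big(u(x)-\sigma_{xy}u(y)\big)^2+\sum_x\kappa_xu(x)^2\tag{3}$$
with signs $\sigma_{xy}\in\{\pm1\}$ and $\kappa_x\ge0$. All proofs are in the appendix.

## 2 Smoothing by the resolvent

We separate the scales of the noise with the smoothers
$$A_t=(I+t\Omega)^{-1},\qquad t>0 .$$
Roughly, $A_t$ keeps the principal components of variance above $t$. Let $\bar\Omega$ have the same diagonal as $\Omega$ and off-diagonal entries $-|\Omega_{xy}|$, and put $\bar A_t=(I+t\bar\Omega)^{-1}$.

**Lemma 1.** *The following hold for all $t>0$, $\tau\ge0$, $k\ge1$ and $u\in\mathbb R^p$.*

1. *$|A_t(x,y)|\le\bar A_t(x,y)$, and the rows and columns of $\bar A_t$ sum to at most one.*
2. *$\mathcal E(\mathsf S_\tau u)\le\mathcal E(u)$ and $\mathcal E(\mathsf S_\tau u)\le(\mathsf S_\tau u)^\intercal\Omega u$.*
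3. *$\|A_te_x\|^2\le1/k+v_x(k)/t$.*

The next lemma connects the smoothers to the oracle. The quantity $tA_t(x,x)$ measures the noise at $x$ from scales below $t$. If a vector remains large at $x$ after smoothing at scale $t$, then an oracle working on one small set must also pay for this noise.

**Lemma 2.** *For every nonnegative $f\in\mathbb R^p$ and $\mu>0$, there is a set $U$ with $|U|\le\|f\|_1/\mu$ such that, for all $x$ and $t$,*
$$(\bar A_tf)(x)>2\mu\quad\Longrightarrow\quad x\in U\ \text{ and }\ tA_t(x,x)\le4G_U(x,x).$$

## 3 A multiscale discrepancy

Fix $k\ge1$. Define the band-pass filters and their noise levels by
$$\Delta_j=A_{2^j}-A_{2^{j+1}},\qquad b_{x,j}=(\Sigma\Delta_j)(x,x).$$
Let $J=\{\lfloor\log_2\lambda_i\rfloor:i\in[p]\}$ and $J_x=\{j\in J:2^j\le kv_x(k)\}$. For $u\in\mathbb R^p$ put
$$q_x(u)=\max_{m\in\mathbb Z}\sum_{j\in J_x,\ j\le m}\big[(\Delta_ju)(x)^2-2b_{x,j}\big],\qquad D(u)=\max_{|S|\le k}\sum_{x\in S}q_x(u).$$
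The maximum over $m$ includes the empty sum, so $D$ is nonnegative. It is also even and convex. It measures how far $u$ exceeds the size of the noise on its $k$ worst coordinates.

The first proposition takes the place of a restricted eigenvalue condition. It holds for every $\Omega$ satisfying (2).

**Proposition 1.** *There is a universal integer $C_0$ such that, for all $u\in\mathbb R^p$,*
$$\|u\|^2\le C_0\Big(D(u)+T(k)+\frac{\|u\|_1^2}k\Big).$$

The second shows that the noise has small discrepancy. At each coordinate the filtered noise is dominated by independent Gaussians across scales. The excess $q_x$ is therefore controlled by the largest of their variances, not by their sum.

**Proposition 2.** *If $\xi$ is a centered Gaussian vector with covariance at most $\Sigma$, then $E\,D(\xi)^2\lesssim V(k)^2$.*

## 4 Upper bound

Take $k=96C_0s$ and define
$$\hat\theta\in\operatorname*{argmin}_{\vartheta\in\mathbb R^p}\Big\{D(X-\vartheta)+\sqrt{V(k)/k}\,\|\vartheta\|_1\Big\},\tag{4}$$
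choosing the minimizer of least norm. Since $D(u)=\min_{\tau\ge0}\{k\tau+\sum_x(q_x(u)-\tau)_+\}$, this is a second-order cone program with $O(p^2)$ constraints. Its coefficients come from one eigendecomposition of $\Sigma$. The combinatorial quantity $T(k)$ is never computed.

**Theorem 3.** *For every $\theta\in\mathbb R^p$, the estimator (4) satisfies*
$$E_\theta\|\hat\theta-\theta\|^2\lesssim\Psi(k)+\frac1s\min_{|S|\le s}\|\theta_{S^c}\|_1^2 .$$

## 5 Lower bound

Restricting $\theta$ to a coordinate subspace gives $\mathcal R(s)\ge T(s)$. The work lies in the selection term, because the eigenvectors which define it need not be sparse. We replace them by sparse bumps. A coordinate with leverage $\ell$ at level $\lambda$ yields a bump with $O(1/\ell)$ nonzero entries, whose amplitude cannot be estimated with variance below the order of $\lambda$.

Put $C_1=3072$. A *$(w,W)$-packing* is a finite collection $(\mathcal B_j)_{j\in\mathbb Z}$ of families of unit vectors with three properties:

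- The members of $\mathcal B_j$ have disjoint supports and energy at most $C_12^{-j}$.
- Every member has support size at most $w$.
- The support sizes, summed over all the families, total at most $W$.

Its *value* is $\sum_j2^j|\mathcal B_j|$. Members of different families may overlap.

**Proposition 3.** *For all $n\ge k\ge1$ there is a $(64k,65n)$-packing of value at least $2^{-12}\sum_{i\le n}v_{(i)}$. If $k=1$, there is a $(1,n)$-packing of value at least $\frac12\sum_{i\le n}v_{(i)}$.*

Many scales may contribute comparably, so a bound at a single scale is not enough. We add their contributions by counting eigenvalues of the expected posterior covariance.

**Proposition 4.** *If there is a $(w,W)$-packing of value $Q$, with integers $W\ge w\ge1$, then*
$$\mathcal R(2w-1)\gtrsim\frac wW\log\Big(\frac{eW}w\Big)Q\qquad\text{and}\qquad T(W)\gtrsim Q .$$

## 6 The cost of an unknown support

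Propositions 3 and 4 with $n=k$ give $\sum_{i\le k}v_{(i)}\lesssim T(65k)$. The maximum defining $V(k)$ is attained at some $n\le p\vee k$, and so
$$V(k)\lesssim\log\Big(\frac{e(p\vee k)}k\Big)\,T(65k).\tag{5}$$
With Theorem 1, this proves the upper bound of Theorem 2 with a large constant in place of $2+\epsilon$.

Two further facts bring the constant down. Let $\Lambda(k)=\max_{|S|\le k}\|G_S\|$. The first fact says that a jump of the oracle risk is always caused by a single eigenvalue.

**Lemma 3.** *For every $n\ge1$, $T(2n)\lesssim T(n)+\Lambda(2n)$.*

The second says that the leading components can be filtered out while retaining a fixed share of every $2s$-sparse vector.

**Lemma 4.** *Let $\epsilon\in(0,1]$, $m=\lfloor(2+\epsilon)s\rfloor<p$ and $t\ge\Lambda(m)$. If $\|u\|_0\le2s$, then $\|u\|^2\le16\epsilon^{-1}\|(I-A_t)u\|^2$.*

After filtering, the noise is dominated by a Gaussian vector with precision $\Omega+I/t$. By Lemma 3, its oracle risk has no jumps above the level $t$.

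## 7 Discussion

### 7.1 Many random effects

Suppose the coordinates form $p/b$ independent groups of size $b$, each with unit variances and equicorrelation $\gamma\in[0,1)$. This is the model left open in [13] when $p/b$ grows. Uniformly in $b$, $p$ and $\gamma$, and with constants depending only on $\epsilon\in(0,1/2)$,
$$\mathcal R(s)\asymp\begin{cases}(1-\gamma)\,s\log(ep/s)&\text{if }s\le(\tfrac12-\epsilon)b,\\ s\log(ep/s)&\text{if }s\ge b.\end{cases}$$

To see this, take a set $S$ of $k<b$ coordinates in one group. Then $G_S$ has $k-1$ eigenvalues equal to $1-\gamma$, and the remaining one is at most $(1-\gamma)b/(b-k)$. Hence
$$T(k)\le2(1-\gamma)k\qquad\text{for }k<b.\tag{6}$$
Theorem 2 gives the first upper bound. Corollary 1 gives the second, since $\operatorname{tr}\Sigma=p$.

For the lower bounds, $\Sigma\succeq(1-\gamma)I$ gives $(1-\gamma)s\log(ep/s)$. When $s\ge b$, signals which are constant on groups reduce the problem to independent noise and give $\gamma s\log(ep/s)$.

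We do not determine the sharp rate between the two ranges. That window contains the phase transition of [13], which shows that Theorem 2 is false for $\epsilon=0$. Indeed, for $b=p=2s+1$ and $1-\gamma=1/\log p$, the result of [13] gives $\mathcal R(s)\gtrsim p$, while $T(2s)\lesssim p/\log p$ by (6).

### 7.2 Lattice fields

Let $\Omega=L+\kappa I$ on the $d$-dimensional discrete torus with $p$ sites, where $0<\kappa\le1$. For $i\ge2$, $\lambda_i$ is of order $(\kappa+(i/p)^{2/d})^{-1}$. For $s$ at most a small multiple of $p$, Corollary 1 gives, with constants depending only on $d$,
$$\mathcal R(s)\asymp\begin{cases}s\,(s\wedge\kappa^{-1/2})\log(ep/s)&\text{if }d=1,\\ s\log\dfrac{ep}{1\vee\kappa s}&\text{if }d=2,\\ s\log(ep/s)&\text{if }d\ge3.\end{cases}$$

The circular autoregression with coefficient $\rho\in[1/2,1)$ has precision $((1-\rho)^2I+\rho L)/(1-\rho^2)$. Its rate is therefore
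$$\big(1\wedge(1-\rho)s\big)\,s\log(ep/s).$$
Serial correlation improves the rate exactly when the correlation length is of larger order than the sparsity.

### 7.3 Other correlation structures

Theorem 2 does not extend to all covariances. Let $Z\sim N(0,I_p)$, and set $\eta_x=Z_x$ for $x<p$ and $\eta_p=\sum_{x\le p}Z_x$. Then $T(k)\le2k$.

On the submodel $\theta_p=\sum_{x<p}\theta_x$, the last observation is the sum of the others plus independent noise. Estimating $\theta_p$ is thus the problem of estimating the sum of an $s$-sparse vector in independent noise. Its minimax risk is of order $s^2\log(1+(p-1)/s^2)$ [7]. For $p=s^2+1$ this gives $\mathcal R(s+1)\gtrsim s^2$, whereas the bound in Theorem 2 would be $O(s\log s)$.

A formula for all $\Sigma$ must therefore account for linear functionals as well. We leave this open, along with adaptation to $s$ and estimation of $\Sigma$.

## Appendix A: Proofs

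### A.1 Smoothing by the resolvent

**Proof of Lemma 1.** Write $I+t\Omega=P-O$, with $P$ diagonal and $O$ zero on the diagonal. By (2), the rows of $P^{-1}|O|$ sum to less than one. Hence $A_t=\sum_{n\ge0}(P^{-1}O)^nP^{-1}$, and $\bar A_t$ is the same series with $|O|$ in place of $O$. This gives the entrywise bound. The same argument applies to the inverses of principal submatrices. Since $(I+t\bar\Omega)\mathbf 1\ge\mathbf 1$, we have $\bar A_t\mathbf 1\le\mathbf 1$, and $\bar A_t$ is symmetric.

The second claim holds term by term in (3), because $\mathsf S_\tau$ is odd, nondecreasing and $1$-Lipschitz.

For the third, $N_x(\lambda)\le1/k+v_x(k)/\lambda$ for every $\lambda>0$. Therefore
$$\|A_te_x\|^2=\sum_i\varphi_i(x)^2\Big(\frac{\lambda_i}{\lambda_i+t}\Big)^2=\int_0^\infty N_x(\lambda)\frac{2\lambda t}{(\lambda+t)^3}\,d\lambda\le\frac1k+\frac{v_x(k)}t.\tag{7}$$
∎

**Proof of Lemma 2.** Let $U=\{x:\sup_t(\bar A_tf)(x)>\mu\}$.

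We first bound $|U|$. Suppose $\bar\Omega$ is positive definite. Let $w$ minimize $\frac12w^\intercal\bar\Omega w-\langle f-\mu\mathbf 1,w\rangle$ over $w\ge0$, and let $S=\operatorname{supp}w$. The optimality conditions say that $g=f-\bar\Omega w$ satisfies $g\le\mu$, with equality on $S$. By (2), $\mathbf 1_S^\intercal\bar\Omega w\ge0$, so
$$\mu|S|=\sum_{x\in S}g(x)\le\|f\|_1 .$$
For $y\notin S$ we have $w(y)=0$, and hence
$$(\bar A_tf)(y)=(\bar A_tg)(y)+\frac{w(y)-(\bar A_tw)(y)}t\le\mu .$$
Thus $U\subset S$. If $\bar\Omega$ is singular, apply this to $\bar\Omega+\delta I$. For small $\delta>0$ the corresponding set contains $U$, because $U$ is finite and defined by strict inequalities.

Now put $F=\bar A_tf$ and suppose $F(x)>2\mu$. Then $x\in U$. Let $h=A_te_x/A_t(x,x)$ and $\bar h=\bar A_te_x/\bar A_t(x,x)$. On $B=[p]\setminus\{x\}$,
$$h_B=-\big((I+t\Omega)_B\big)^{-1}t\,\Omega_{Bx},\qquad \bar h_B=-\big((I+t\bar\Omega)_B\big)^{-1}t\,\bar\Omega_{Bx},$$
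so $|h|\le\bar h$. Also $F_B=((I+t\bar\Omega)_B)^{-1}f_B+F(x)\bar h_B\ge F(x)\bar h_B$. It follows that $|h(y)|\le\mu/F(x)<1/2$ for $y\notin U$.

The vector $\tilde h=\mathsf S_{1/2}h$ is therefore supported in $U$. It satisfies $\tilde h(x)=1/2$ and
$$\mathcal E(\tilde h)\le\mathcal E(h)\le h^\intercal(\Omega+I/t)h=\frac1{tA_t(x,x)} .$$
The Cauchy–Schwarz inequality gives $\tilde h(x)^2\le G_U(x,x)\,\mathcal E(\tilde h)$, which proves the claim. ∎

### A.2 The discrepancy

Write $v_x=v_x(k)$. The eigenvalue of $\Delta_j$ on $\varphi_i$ is $\psi(2^j/\lambda_i)$, where $\psi(a)=a/((1+a)(1+2a))$. In particular $\Delta_j\succeq0$, $\sum_j\Delta_j=I$, and $\sum_{j\ge m}\Delta_j=A_{2^m}$.

We record three consequences. Since $\psi\ge1/6$ on $[1/2,1]$,
$$\|u\|^2\le36\sum_{j\in J}\|\Delta_ju\|^2.\tag{8}$$
Since $\Sigma(I-A_t)=tA_t$,
$$\sum_{j\le m}b_{x,j}=2^{m+1}A_{2^{m+1}}(x,x).\tag{9}$$
Since $\Sigma\Delta_j=2^jA_{2^j}A_{2^{j+1}}\preceq2^jA_{2^j}^2$, inequality (7) gives
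$$b_{x,j}\le2v_x\qquad\text{for }j\in J_x.\tag{10}$$

**Proof of Proposition 1.** Assume $u\ne0$ and set $\tau=288\|u\|_1/k$. Call a pair $(x,j)$ *active* if $|(A_tu)(x)|>\tau$ for $t=2^j$ or $t=2^{j+1}$. We bound the inactive and active parts of the sum in (8) separately.

*Inactive pairs.* Let $H(a)=a^2$ for $|a|\le3\tau$, and $H(a)=6\tau|a|-9\tau^2$ otherwise. Put $\mathcal H(f)=\sum_xH(f(x))$. The function $H$ is even and convex, and $H(0)=0$. Lemma 1 and Jensen's inequality therefore give $\mathcal H(A_tf)\le\mathcal H(f)$ for all $f$ and $t$.

Fix $t=2^j$, and let $f=A_tu$ and $f'=A_{2t}f$. A direct calculation shows that
$$A_{2t}u=\frac{f+f'}2,\qquad\Delta_ju=\frac{f-f'}2 .$$
If $(x,j)$ is inactive, both $f(x)$ and $f'(x)$ lie in $[-3\tau,3\tau]$. The midpoint convexity gap of $H$ at such an $x$ is exactly $(\Delta_ju)(x)^2$, and at every other $x$ it is nonnegative. Hence
$$\sum_{x:\,(x,j)\text{ inactive}}(\Delta_ju)(x)^2\le\frac{\mathcal H(f)+\mathcal H(f')}2-\mathcal H(A_{2t}u)\le\mathcal H(A_tu)-\mathcal H(A_{2t}u).$$
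The sum over $j$ telescopes. The inactive pairs thus contribute at most $\mathcal H(u)\le6\tau\|u\|_1=1728\|u\|_1^2/k$.

*Active pairs.* Apply Lemma 2 to $|u|$ with $\mu=\tau/2$. It gives a set $U$ with $|U|\le k/144$. If $(x,m)$ is active, then $x\in U$. Moreover, (9) and $A_{2t}\preceq A_t$ give
$$\sum_{j\le m}b_{x,j}\le8G_U(x,x).$$
Take for $m$ the largest active scale in $J_x$, if there is one. We see that the active scales in $J_x$ contribute at most $q_x(u)+16G_U(x,x)$ at $x$.

For the remaining scales, let $t$ be the least power of two exceeding $kv_x$. By (7),
$$\sum_{j\in J\setminus J_x}(\Delta_ju)(x)^2\le\|u\|^2\sum_{2^j\ge t}\|\Delta_je_x\|^2\le\|u\|^2\|A_te_x\|^2\le\frac{2\|u\|^2}k .$$

Summing over $x\in U$ and using (8), we obtain
$$\frac{\|u\|^2}{36}\le\frac{1728\|u\|_1^2}k+D(u)+16T(k)+\frac{\|u\|^2}{72}.$$
This proves the claim with $C_0=72\cdot1728$. ∎

**Proof of Proposition 2.** Fix $x$. For real numbers $(a_j)_{j\in J_x}$, the Cauchy–Schwarz inequality and $\sum_j\psi(2^j/\lambda)=1$ give
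$$\operatorname{Var}\Big(\sum_ja_j(\Delta_j\xi)(x)\Big)\le\sum_i\lambda_i\varphi_i(x)^2\Big(\sum_ja_j\psi(2^j/\lambda_i)\Big)^2\le\sum_ja_j^2b_{x,j}.$$
We can thus add an independent centered Gaussian vector to $((\Delta_j\xi)(x))_{j\in J_x}$ to obtain $(b_{x,j}^{1/2}Z_j)_{j\in J_x}$, with independent standard normal $Z_j$. Put $\beta_x=16v_x$. By Jensen's inequality,
$$Ee^{q_x(\xi)/\beta_x}\le Ee^{M/\beta_x},\qquad\text{where }M=\max_m\sum_{j\in J_x,\,j\le m}b_{x,j}(Z_j^2-2).$$

For $0\le a\le1/4$ we have $Ee^{a(Z^2-2)}\le1$. By (10), the exponentials of the partial sums divided by $8v_x$ therefore form a supermartingale. The maximal inequality gives $P(M\ge r)\le e^{-r/(8v_x)}$, and hence
$$Ee^{q_x(\xi)/\beta_x}\le2 .$$

Write $V=V(k)$ and $\tau=32V/k$. By the definition of $V$, we have $\sum_{i\le k}v_{(i)}\le V$, and $v_{(n)}\le V/(k\log(en/k))$ for $n\ge k$. Use $a\le e^{a/2}$ with $a=(q_x(\xi)-\tau)/\beta_x$, followed by the Cauchy–Schwarz inequality. This gives
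$$D(\xi)\le k\tau+(16V)^{1/2}Y^{1/2},\qquad\text{where }Y=\sum_x\beta_xe^{(q_x(\xi)-\tau)/\beta_x}.$$
Finally,
$$EY\le32\sum_xv_xe^{-2V/(kv_x)}\le32\Big(V+\sum_{n>k}\frac Vk\Big(\frac k{en}\Big)^2\Big)\le64V .$$
No independence between coordinates is needed. ∎

### A.3 Upper bound

**Proof of Theorem 3.** Fix $S$ with $|S|\le s$. Put $u=\hat\theta-\theta$, $V=V(k)>0$ and $\alpha=\sqrt{V/k}$. Comparing the objective at $\hat\theta$ and at $\theta$ gives
$$D(\eta-u)+\alpha\|u\|_1\le\alpha B,\qquad\text{where }B=\frac{D(\eta)}\alpha+2\sqrt s\,\|u\|+2\|\theta_{S^c}\|_1 .$$
In particular $\|u\|_1\le B$. Since $D$ is even and convex,
$$D(u/2)\le\frac{D(\eta)+D(\eta-u)}2\le\alpha B\le\frac V2+\frac{B^2}{2k}.$$
Proposition 1 applied to $u/2$ yields
$$\frac{\|u\|^2}4\le C_0\Big(\Psi(k)+\frac{B^2}k\Big)\le C_0\Big(\Psi(k)+\frac{3D(\eta)^2}V+\frac{12s\|u\|^2}k+\frac{12\|\theta_{S^c}\|_1^2}k\Big).$$
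Since $12C_0s/k=1/8$, the term in $\|u\|^2$ can be moved to the left. Now take expectations and apply Proposition 2. ∎

### A.4 Lower bound

**Proof of Proposition 3.** Let $I$ consist of the $n\wedge p$ coordinates with the largest values of $v_x=v_x(k)$.

If $k=1$, the spectral measure of $e_x$ is carried by eigenvalues at least $v_x$, so $\mathcal E(e_x)\le1/v_x$. Placing $e_x$ in $\mathcal B_{\lfloor\log_2v_x\rfloor}$ for each $x\in I$ gives the $(1,n)$-packing. We turn to general $k$.

*Step 1: a bump at each coordinate.* For $x\in I$, let $\lambda$ attain the maximum defining $v_x$. Put $\ell_x=N_x(\lambda)\in[1/k,1]$, $j(x)=\lfloor\log_2\lambda\rfloor$ and $t=2^{j(x)}$, so that $v_x<2t\ell_x$. The vector $f_x=A_t^2e_x$ satisfies
$$\|f_x\|_1\le1,\qquad\|f_x\|^2\ge\frac{\ell_x}{16},\qquad\mathcal E(f_x)\le\frac{\|A_te_x\|^2}{4t}\le\frac{3\ell_x}{4t}.$$
The last bound uses $a/(1+a)^2\le1/4$ and (7).

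Soft thresholding at level $\ell_x/64$ changes $f_x$ by a vector of squared norm at most $\ell_x/64$. The result therefore has norm at least $\sqrt{\ell_x}/8$. Normalize it to a unit vector $g_x$. Then
$$\mathcal E(g_x)\le48\cdot2^{-j(x)},\qquad\|g_x\|_0\le64/\ell_x\le64k .$$

*Step 2: thinning.* Select each $x\in I$ independently with probability $\delta\ell_x$, where $\delta=2^{-9}$. Let $I_j$ be the set of selected $x$ with $j(x)=j$. For a fixed coordinate $z$, the expected number of $y\in I_j$ with $g_y(z)\ne0$ is
$$\delta\sum_{y:\,j(y)=j}\ell_y\mathbf 1\{|f_y(z)|>\ell_y/64\}\le64\delta\sum_y|A_{2^j}^2(z,y)|\le\frac18.\tag{11}$$

*Step 3: disjoint supports.* For $a\in\mathbb R^{I_j}$, let $\Gamma(a)_x$ be $a_x$ soft thresholded at level $\max_{y\ne x}|a_y|$, with an empty maximum read as zero. The map $\Gamma$ is odd, and $\Gamma(a)$ has at most one nonzero entry. Each entry is $2$-Lipschitz for the supremum norm. Consequently $\|\Gamma(a)-\Gamma(a')\|^2\le8\|a-a'\|^2$.

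For each coordinate $z$, apply $\Gamma$ to $(g_x(z))_{x\in I_j}$ and call the result $(\tilde g_x(z))_{x\in I_j}$. The vectors $\tilde g_x$, $x\in I_j$, have disjoint supports, and $|\tilde g_x|\le|g_x|$. By (3),
$$\sum_{x\in I_j}\mathcal E(\tilde g_x)\le8\sum_{x\in I_j}\mathcal E(g_x)\le384\cdot2^{-j}|I_j| .$$
Thus at most a quarter of them have energy above $1536\cdot2^{-j}$.

Now condition on $x$ being selected. We have $\tilde g_x(z)=g_x(z)$ unless another bump at the same scale covers $z$. So (11) gives $E(1-\|\tilde g_x\|^2)\le1/8$, and $\|\tilde g_x\|^2<1/2$ has probability at most $1/4$. The other selected bumps, over all scales, have expected total support size at most $64\delta n=n/8$. Hence the total support size exceeds $n/2+64k$, which is at most $65n$, with probability at most $1/4$.

Let $\mathcal B_j$ consist of the normalizations of those $\tilde g_x$, $x\in I_j$, with $\|\tilde g_x\|^2\ge1/2$ and energy at most $1536\cdot2^{-j}$. If the total support size exceeds $65n$, take every family to be empty instead. The result is always a $(64k,65n)$-packing. Each of the three exclusions removes at most a quarter of $E\sum_j2^j|I_j|$. The expected value of the packing is therefore at least
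$$\frac14\sum_{x\in I}\delta\ell_x2^{j(x)}\ge2^{-12}\sum_{x\in I}v_x .$$
Some outcome achieves at least this value. ∎

**Proof of Proposition 4.** Suppose a positive semidefinite matrix $M$ has at least $m_j$ eigenvalues of size at least $a2^j$, for every $j$. Integrating its eigenvalue counting function over the intervals $(a2^{j-1},a2^j]$ gives
$$\operatorname{tr}M\ge\frac a2\sum_j2^jm_j.\tag{12}$$

*The oracle risk.* Let $U$ be the union of all the supports, so $|U|\le W$. The family $\mathcal B_j$ is orthonormal, and each term of (3) involves at most two of its members. Hence $\mathcal E(u)\le2C_12^{-j}\|u\|^2$ on its span. By the minimax principle for eigenvalues, $G_U$ has at least $|\mathcal B_j|$ eigenvalues of size at least $2^j/(2C_1)$. Now (12) gives $T(W)\gtrsim Q$.

*The prior.* Put $\pi=w/(4W)\le1/4$. Attach to each member $g$ of each family an independent variable $\zeta_g$, equal to $\pm1$ with probability $\pi/2$ each and to $0$ otherwise. Call $\sum_g|\zeta_g|\,\|g\|_0$ the *cost*. By Markov's inequality, the cost is less than $w$ with probability at least $3/4$. Condition on the cost being at most $2w-1$, and set
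$$\theta=\sum_j\sum_{g\in\mathcal B_j}a_j\zeta_g\,g,\qquad a_j^2=\frac{2^j\log(1/\pi)}{2C_1}.$$
Then $\|\theta\|_0\le2w-1$. Under this prior the $\zeta_g$ are centered and uncorrelated, by sign symmetry, and their variances are at most $4\pi/3$.

*One coefficient.* Fix $g\in\mathcal B_j$ and reveal all the other coefficients. With probability at least $3/4$ their cost is less than $w$, and in that case $\zeta_g$ has its original law. The data then reduce to $Y=a\zeta_g+Z$, where $Z\sim N(0,1)$ and $a^2=a_j^2\mathcal E(g)\le\frac12\log(1/\pi)$. Writing $\phi$ for the standard normal density,
$$E\big(E[\zeta_g\mid Y]^2\big)\le\frac{\pi^2}{4(1-\pi)}\int\frac{(\phi(y-a)-\phi(y+a))^2}{\phi(y)}\,dy=\frac{\pi^2\sinh(a^2)}{1-\pi}\le\frac\pi3 .$$
The expected conditional variance of $\zeta_g$, given $X$ and all other coefficients, is therefore at least $\frac34\cdot\frac{2\pi}3=\frac\pi2$.

*One scale.* Let $K_j$ be the expected conditional covariance of $(\zeta_g)_{g\in\mathcal B_j}$, given $X$ and the coefficients at the other scales. Revealing more information can only reduce an expected conditional covariance. Hence
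$$K_j\preceq\frac{4\pi}3I,\qquad\operatorname{tr}K_j\ge\frac\pi2|\mathcal B_j| .$$
It follows that $K_j$ has at least $3|\mathcal B_j|/16$ eigenvalues of size at least $\pi/4$.

*All scales.* Let $F_j$ be the matrix whose columns are the members of $\mathcal B_j$, and let $M=E\operatorname{Cov}(\theta\mid X)$. Then $M\succeq a_j^2F_jK_jF_j^\intercal$ for every $j$. The columns of $F_j$ are orthonormal, so $M$ has at least $3|\mathcal B_j|/16$ eigenvalues of size at least $\pi a_j^2/4$. By (12), the Bayes risk satisfies $\operatorname{tr}M\gtrsim\pi\log(1/\pi)\,Q$. ∎

**Proof of Theorem 1.** The upper bound follows from Theorem 3. Propositions 3 and 4 give
$$\mathcal R(128k)\gtrsim V(k)\quad\text{for all }k\ge1,\qquad\mathcal R(1)\gtrsim V(1).\tag{13}$$
For $k=\lceil s/256\rceil$, either $k=1$ or $128k\le s$. In both cases $\mathcal R(s)\gtrsim V(k)$. Also $\mathcal R(s)\ge T(s)\ge T(k)$. ∎

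### A.5 The cost of an unknown support

**Proof of Lemma 3.** Principal submatrices inherit (2). We may therefore replace $\Omega$ by the submatrix attaining $T(2n)$ and assume $p\le2n$. We must show that $\tau=\operatorname{tr}\Sigma$ satisfies $\tau\lesssim T(n)+\|\Sigma\|$.

Draw $\eta\sim N(0,\Sigma)$, and apply Lemma 2 to $|\eta|$ with $\mu=\sqrt{8\tau/n}$. If $\|\eta\|^2\le4\tau$, then $\|\eta\|_1\le\sqrt{8n\tau}$, and so $|U|\le n$. By Chebyshev's inequality, $P(\|\eta\|^2>4\tau)\le\|\Sigma\|/\tau$.

The coordinates with $\Sigma_{xx}\ge\tau/(4n)$ carry at least half of the trace. Fix such an $x$. The quantity $tA_t(x,x)$ increases continuously from $0$ to $\Sigma_{xx}$, so we may choose $t$ with $tA_t(x,x)=\Sigma_{xx}/2$. Since $A_t\Sigma=\Sigma-tA_t$, the covariance of $(A_t\eta)(x)$ and $\eta(x)$ is $\Sigma_{xx}/2$. By the Cauchy–Schwarz inequality,
$$\operatorname{Var}\big((A_t\eta)(x)\big)\ge\frac{\Sigma_{xx}}4\ge\frac{\mu^2}{128}.$$
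So $|(A_t\eta)(x)|>2\mu$ has probability at least $c_0=P(|Z|>\sqrt{512})$, where $Z\sim N(0,1)$. On this event, $x\in U$ and $G_U(x,x)\ge\Sigma_{xx}/8$.

If $\tau<2\|\Sigma\|/c_0$, we are done. Otherwise,
$$T(n)\ge E\big[\mathbf 1\{\|\eta\|^2\le4\tau\}\operatorname{tr}G_U\big]\ge\frac{c_0}2\cdot\frac18\cdot\frac\tau2 .$$
∎

**Proof of Lemma 4.** Put $f=A_tu$ and $r=u-f=t\Omega f$. Let $\tau$ be the $(m+1)$st largest entry of $|f|$. More than $\epsilon s$ coordinates outside the support of $u$ have $|f(x)|\ge\tau$, and $|r(x)|=|f(x)|$ there. Hence $\epsilon s\tau^2\le\|r\|^2$.

The vector $g=\mathsf S_\tau f$ is $m$-sparse, and
$$\|f-g\|^2\le2s\tau^2+\|r\|^2\le3\|r\|^2/\epsilon .$$
By $t\ge\Lambda(m)$ and Lemma 1,
$$\|g\|^2\le t\,\mathcal E(g)\le t\,g^\intercal\Omega f=g^\intercal r,$$
so $\|g\|\le\|r\|$. Therefore $\|u\|\le(2+\sqrt{3/\epsilon})\|r\|\le4\|r\|/\sqrt\epsilon$. ∎

**Proof of Theorem 2.** For the lower bound, choose a $2s$-sparse $u$ with $\mathcal E(u)=1$ and $\|u\|^2=\Lambda(2s)$. Write it as the difference of two $s$-sparse vectors. The Kullback–Leibler divergence between the two corresponding laws is $1/2$, so the two-point method [14] gives $\mathcal R(s)\gtrsim\Lambda(2s)$. Since also $\mathcal R(s)\ge T(s)$, Lemma 3 gives $\mathcal R(s)\gtrsim T(2s)$.

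For the upper bound, let $m=\lfloor(2+\epsilon)s\rfloor$. If $m\ge p$, the estimator $X$ has risk $T(m)$. Otherwise put
$$t=T(m)\ge\Lambda(m),\qquad P=I-A_t,\qquad\Omega'=\Omega+I/t,\qquad k=\lceil256C_0s/\epsilon\rceil .$$
The matrix $\Omega'$ satisfies (2). Use primes for quantities defined from it, with $D'$ taken at level $k$. Note that $T'\le T$ and $\Lambda'\le t$. Also $\operatorname{Cov}(P\eta)=\Omega\,(\Omega')^{-2}\preceq(\Omega')^{-1}$.

Let $\tilde\theta$ minimize $D'(P(X-\vartheta))$ over $s$-sparse $\vartheta$, up to an additive error $t$. A measurable choice is the first such point in a fixed countable dense set. Put $u=\tilde\theta-\theta$ and $r=Pu$. Since $D'$ is even and convex,
$$D'(r/2)\le D'(P\eta)+t/2 .$$
By Lemmas 1 and 4,
$$\|r\|_1^2\le4\|u\|_1^2\le8s\|u\|^2\le128s\|r\|^2/\epsilon .$$
Apply Proposition 1 for $\Omega'$ to $r/2$. By the choice of $k$, the $\ell_1$ term is at most half of the left side. Lemma 4, Proposition 2 and (5) then give
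$$E_\theta\|u\|^2\lesssim\epsilon^{-1}\big(V'(k)+T'(k)+t\big)\lesssim\epsilon^{-1}\log(ep/s)\big(T'(65k)+t\big).$$
Finally, apply Lemma 3 for $\Omega'$ a total of $O(\log(2/\epsilon))$ times. For a universal $C'$ this gives
$$T'(65k)\le(2/\epsilon)^{C'}\big(T'(s)+t\big)\le2(2/\epsilon)^{C'}t .$$
∎

### A.6 Homogeneous noise

**Proof of Corollary 1.** Here $N_x(\lambda)=N(\lambda)=p^{-1}\#\{i:\lambda_i\ge\lambda\}$ for every $x$. For $k\le p$, it follows that $V(k)$ is exactly the second term of $\Phi(k)$. For $k>p$ we have $V(k)\le\operatorname{tr}\Sigma\le\Phi(k)$. We claim that
$$T(k)\lesssim\Phi(2k)\quad\text{for all }k,\qquad T(128k)\gtrsim\frac kp\sum_{i\ge p/k}\lambda_i\quad\text{for }k\le p.\tag{14}$$
The corollary then follows from Theorem 1, (13) and $\mathcal R\ge T$. When $\lceil s/256\rceil=1$, we use $\Phi(1)\le2V(1)$ in place of the second bound.

*The first bound.* If $2k\ge p$, then $T(k)\le\operatorname{tr}\Sigma\le\Phi(2k)$. Otherwise let $i_0=\lceil p/(2k)\rceil$ and $t=\lambda_{i_0}$. The spectral projection $\Pi$ onto the eigenvalues above $t$ has diagonal entries below $1/(2k)$. So every $k$-sparse $u$ satisfies $\|\Pi u\|^2\le\|u\|^2/2$, and hence $\mathcal E(u)\ge\|u\|^2/(2t)$. For $|S|\le k$ this gives
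$$G_S\preceq3(\Omega_S+I/t)^{-1}\preceq3\big((\Omega+I/t)^{-1}\big)_S .$$
Taking traces,
$$T(k)\le\frac{3k}p\sum_i(\lambda_i\wedge t)\le\frac{3k}p\Big(i_0\lambda_{i_0}+\sum_{i\ge i_0}\lambda_i\Big)\lesssim\Phi(2k).$$

*The second bound.* Let $\lambda_*=\lambda_{\lceil p/k\rceil}$, and let $t$ maximize $\lambda^{3/2}N(\lambda)$ over $(0,\lambda_*]$. Put $\ell=N(t)\ge1/k$. Then $N(\lambda)\le\ell(t/\lambda)^{3/2}$ for $\lambda\le\lambda_*$. For every $x$, we therefore have
$$\frac1p\sum_{i\ge p/k}\lambda_i\le\int_0^{\lambda_*}N\le\int_0^tN+2t\ell\le3\int_0^tN\le6\,tA_t(x,x).\tag{15}$$
The integral formula in (7) shows that the diagonal entries of $M=A_t^2$ are at most
$$\ell+\int_0^t\ell\Big(\frac t\lambda\Big)^{3/2}\frac{2\lambda}{t^2}\,d\lambda=5\ell .$$
Since $M\succeq0$, all its entries have modulus at most $5\ell$. Each row has $\ell_1$ norm at most one and squared Euclidean norm at least $\ell/16$. Each row thus has at least $1/(800\ell)$ entries of modulus above $\ell/32$.

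Draw $m=\lceil k\ell\rceil\le2k\ell$ independent uniform coordinates $x_1,\dots,x_m$. Call $z$ *covered* if $|M(z,x_i)|>\ell/32$ for some $i$. Each $z$ is covered with probability at least $1-e^{-k/(800p)}\ge k/(1600p)$. Some draw therefore covers at least $k/1600$ coordinates.

For that draw let $f=\sum_i|A_te_{x_i}|$. Then $\|f\|_1\le m$, and $(\bar A_tf)(z)>\ell/32$ at every covered $z$. Lemma 2 with $\mu=\ell/64$ gives a set $U$ of size at most $128k$. It contains every covered $z$, and $G_U(z,z)\ge tA_t(z,z)/4$ at each of them. Together with (15), this proves (14). ∎
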